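\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{assumption}{Assumption}
\newtheorem{definitn}{Definition}
\newtheorem{remrk}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The Minimum CSI Feedback for Interference Alignment in MIMO Cellular Networks}
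\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interference alignment (IA) needs accurate channel state information (CSI) at the
base stations. For a network of $G$ cells with $K$ users each, Rao and Lau
minimized the CSI feedback within one parametric family of filtering schemes. In this
paper, we minimize it over \emph{all} one-shot feedback schemes, with arbitrary
quantizers. Let $D^*$ be the least number of feedback bits per $\log\mathrm{SNR}$
with which linear precoding, without symbol extension, preserves $d$ degrees of
freedom per user. First, we determine $D^*$ for every feasible antenna configuration,
up to an explicit error that is of lower order as $G$ grows. In particular, no
scheme improves on the leading term of Rao and Lau. Second, we determine $D^*$ exactly in tightly feasible networks, under
two mild antenna conditions. The optimum is attained by a new feedback scheme. Finally,
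we prove an IA feasibility condition under partial CSI that needs no divisibility
assumption. It implies that every proper symmetric cellular network below the
decomposition bound is feasible.
\end{abstract}

\section{Introduction}

Inter-cell interference limits the throughput of dense wireless networks.
Interference alignment (IA) \cite{CJ} counters it by confining the interference at each
receiver to a small subspace. The precoders that do so depend on the channels of the
whole network, and each channel is observed at a single mobile station (MS).
The channel state information (CSI) must therefore be fed back to the base stations
(BSs), with an accuracy that increases with the SNR.

Many works reduce this overhead. In \cite{TB,KV}, the channel direction information
(CDI) of every link is quantized. In \cite{RG}, a receiver reports only the row space
of its concatenated channels. CSI truncation is used in \cite{dKG}, fixed outer
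precoders in \cite{SHT}, and combinations of such ideas in \cite{RRL}. The closest work
is that of Rao and Lau \cite{RL}. They consider $G$ cells with $K$ MSs each, $N$ antennas
per BS, $M$ antennas per MS and $d$ streams per MS, and they introduce a family of
\emph{feedback profiles} $\mathcal L$, each with a feedback dimension $D(\mathcal L)$. For
$N=\lfloor C_1KG\rfloor$, $M=\lfloor C_2KG\rfloor$ and $0<C_1,C_2<d<C_1+C_2$, they show that
\begin{equation}\label{eq:RL}
\lim_{G\to\infty}\frac{\min_{\mathcal L}D(\mathcal L)}{G^4K^3}=\frac{(d-C_1)(d-C_2)^2}{C_1},
\end{equation}
and that $D(\mathcal L)\log\mathrm{SNR}$ bits suffice to keep the degrees of freedom (DoF).
These works leave three challenges.
\begin{itemize}
\item \textbf{How Much Feedback Is Necessary?} The minimum in \eqref{eq:RL} is
taken over profiles only. It does not exclude a better nonlinear filter, or a quantizer
that involves no filter at all. Counting the alignment equations gives a general lower
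bound of order $G^2$, far below $G^4$.
\item \textbf{Exact Feedback Cost:} An asymptotic law does not identify the best
scheme for a given network. We know of no exact answer even when the antennas are just
sufficient for IA.
\item \textbf{IA Feasibility without Divisibility:} Feasibility requires the network to
be \emph{proper}, i.e., $M+N\ge(GK+1)d$ \cite{Yetis,RLL,BCT,LY1}. Properness is known to suffice in
square and in divisible cases \cite{RLL,BCT,RLW,LY1}, and the sufficient condition
of \cite{RL} also assumes divisibility. When the decomposition bound $MN/(N+KM)$ is at most the proper bound
$(M+N)/(GK+1)$, a criterion allowing spatial extensions is given in \cite{LY2}. In the
remaining region, sufficiency of properness was conjectured for $K=1$ from numerical
tests \cite{GBS}.
\end{itemize}

In this paper, we address these challenges for the least pre-log $D^*$ of the
feedback bits over all one-shot schemes. Theorem~\ref{thm:main} gives $D^*$ with an
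explicit error term that is uniform in all five parameters. It shows that
\eqref{eq:RL} remains true when the minimum is taken over all schemes, and it also gives the
optimal law for $C_1\ge d$. Theorem~\ref{thm:tight} gives $D^*$ exactly for tightly feasible
networks. Theorem~\ref{thm:feas} removes the divisibility assumption for uniform profiles
under a decomposition-type condition, and settles the remaining region mentioned above.

We use several earlier ideas. The achievability in Theorem~\ref{thm:main} uses the profiles
of \cite{RL}. The dimension count and the linearization of the IA equations come from
\cite{RLL,BCT,GBS}. Bounding communication by the rank of a differential goes back to
\cite{Abelson,LT}, where the messages are assumed to be smooth; we make no such assumption.
Theorem~\ref{thm:feas} rests on Schofield's criterion \cite{Schofield}, and its proof is in the
spirit of Reineke's treatment of Kronecker quivers \cite{Reineke}. Related representation theory
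is applied to distributed linear computation in \cite{Sun}.

\textit{Notations}: Boldface letters denote matrices and vectors, and sans serif letters
denote subspaces. The symbols $(\cdot)^\dagger$, $\|\cdot\|$, $\|\cdot\|_2$ and $s_{\min}(\cdot)$
denote the conjugate transpose, Frobenius norm, spectral norm and least singular value.
$\mathbb U(A,B)$ is the set of $A\times B$ semi-unitary matrices, and $x^+=\max(x,0)$.
Dimensions are complex dimensions, and logarithms are to base 2.

\section{System Model}

\subsection{MIMO Cellular Networks}

The network has $G\ge2$ BSs and $J=GK$ MSs. MS $u$ is served by BS $j(u)$. Its channel from BS $i$
is $\bH_{u,i}\in\C^{M\times N}$, and its local CSI is
$\bH_u=[\bH_{u,1}\cdots\bH_{u,G}]\in\mathbb M\triangleq\C^{M\times GN}$. We write $\bH$ for the CSI
of all MSs and $\bH_{-u}$ for that of the MSs other than $u$. Throughout,
\begin{equation}\label{eq:par}
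t=Kd,\quad S=GKd,\quad L=S-t,\quad q=L+d-M,\quad \nu=N-t,\quad \sigma=S-N .
\end{equation}
Thus each MS sees $L$ inter-cell streams, and it lacks $q$ antennas to cancel them by itself.
We assume $M\ge d$, $N\ge t$ and $q\ge1$. (If $q\le0$, no inter-cell alignment is needed.)

\begin{assumption}[Channel Matrices]
All channel entries are i.i.d.\ $\mathcal{CN}(0,1)$. MS $u$ observes $\bH_u$. Its
feedback message reaches all BSs without error.
\end{assumption}

The network is \emph{feasible} if, for almost all $\bH$, there are precoders
$\bV_u\in\mathbb U(N,d)$ and decorrelators $\bU_u\in\mathbb U(M,d)$ with
\begin{equation}\label{eq:IA}
\rank(\bU_u^\dagger\bH_{u,j(u)}\bV_u)=d,\qquad
\bU_u^\dagger\bH_{u,j(v)}\bV_v=\mathbf 0\quad(v\ne u).
\end{equation}
Properness is the inequality $q\le\nu$. The network is \emph{tightly feasible} if it is
feasible and $q=\nu$.

\subsection{General CSI Feedback and Feedback Cost}

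\begin{definitn}[Feedback Scheme]
For each SNR $P$, a scheme consists of Borel maps $F_u$ from $\mathbb M$ to a countable set,
precoders $\bV_u\in\C^{N\times d}$ with $\|\bV_u\|_2\le1$ that are functions of the
messages $\{F_v(\bH_v)\}$, and decorrelators $\bU_u\in\mathbb U(M,d)$ that are Borel
functions of $\bH$. The cost $B_{tot}$ is the sum of the entropies of the messages.
\end{definitn}

Entropy is a lower bound on the length of fixed-length and of prefix codes, so our converses
apply to both. Let $\bX_{uv}=\bU_u^\dagger\bH_{u,j(v)}\bV_v$ and
$\mathbf\Phi_u=\frac Pt\sum_{v\ne u}\bX_{uv}\bX_{uv}^\dagger$. As in \cite{RL}, residual
interference is treated as noise, and the rate of MS $u$ is
\[
r_u=\log\det\big(\bI+\mathbf\Phi_u+\tfrac Pt\bX_{uu}\bX_{uu}^\dagger\big)-\log\det(\bI+\mathbf\Phi_u).
\]

\begin{definitn}[Minimum Feedback Cost]
A scheme has \emph{full DoF} if $\sum_u\mathbb E\,r_u/\log P\to S$ as $P\to\infty$. We define $D^*$ as the infimum of
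$\liminf_{P\to\infty}B_{tot}/\log P$ over all schemes with full DoF.
\end{definitn}

The following lemma is a form of \cite[Theorem 5]{RL}.

\begin{lemma}[From Dimension to Bits]\label{lem:quant}
Suppose that each MS computes from its CSI a vector in $\C^{D_u}$ that has a density. Suppose also that
a semialgebraic function of these vectors gives precoders which almost surely satisfy
\eqref{eq:IA} with suitable decorrelators. Then $D^*\le\sum_uD_u$.
\end{lemma}
\begin{IEEEproof}
Quantize each real coordinate on $[-\log P,\log P]$ with step $P^{-1/2}$. This takes
$(\sum_uD_u+o(1))\log P$ bits. Apply the precoder function to the quantized vectors, and keep the
decorrelators of the exact solution. A semialgebraic map is locally Lipschitz outside a
null set. Hence, almost surely, the precoders move by $O(P^{-1/2})$, $\mathbf\Phi_u$ stays bounded,
and $r_u/\log P\to d$. Fatou's lemma and the bound $\mathbb E\,r_u\le d\log P+O(1)$ give full DoF.
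\end{IEEEproof}

\subsection{Interference Alignment under a Feedback Profile}

We recall the profiles $\mathcal L=\{\{m_u\},g,\{n_i\}\}$ of \cite{RL}. Each BS $i\le g$ uses
$n_i$ antennas and an adaptive outer precoder with $t$ columns. The other BSs use fixed outer precoders. MS $u$ uses
$m_u$ antennas and projects out the inter-cell interference of the fixed BSs. It is left with
\[
A_u=m_u-t(G-1-e_u)
\]
dimensions, where $e_u=|\{i\le g:i\ne j(u)\}|$. It reports the resulting $A_u\times n_i$ channels
$\bH^e_{u,i}$ for $i\le g$. If $j(u)>g$, it also reports its $A_u\times t$ effective direct channel. These
matrices have i.i.d.\ Gaussian entries. The profile is \emph{feasible} if almost surely
there are $\tilde\bT_i\in\mathbb U(n_i,t)$ and $\tilde\bU_u\in\mathbb U(A_u,d)$ with
\begin{equation}\label{eq:red}
\tilde\bU_u^\dagger\bH^e_{u,i}\tilde\bT_i=\mathbf 0\qquad(i\le g,\ i\ne j(u)).
\end{equation}
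In that case, choose a solution semialgebraically from the cross links alone. The filtered direct
channels of each cell then form a $t\times t$ Gaussian matrix, and zero-forcing inner
precoders complete a solution of \eqref{eq:IA}. By Lemma~\ref{lem:quant}, a feasible profile gives
\begin{equation}\label{eq:cost}
D^*\le\sum_uA_u\Big(t+\sum_{i\le g}n_i\Big).
\end{equation}

\section{IA Feasibility Conditions Under a Uniform Feedback Profile}

In this section, we study $\mathcal L_g=\{\{m_u=M\},g,\{n_i=N\}\}$ for $1\le g\le G$. Smaller uniform
submatrices are covered by changing $M$ and $N$. The network is feasible iff $\mathcal L_G$ is,
since \eqref{eq:IA} forces the precoders of each BS to have joint rank $t$.

\begin{thm}[Feasibility without Divisibility]\label{thm:feas}
Let $a=(g-1)t-q\ge0$. If $\mathcal L_g$ is feasible, then $g\nu\ge Gq$. Conversely, if
$g\nu\ge Gq$ and $a\nu\ge td$, then $\mathcal L_g$ is feasible.
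\end{thm}

The necessity is also contained in \cite[Theorem 1]{RL}; the sufficiency is new. The proof uses quivers,
i.e., directed graphs. A representation assigns a vector space to each vertex and a linear map to each arrow.
A subrepresentation is a family of subspaces preserved by these maps. For dimension
vectors $\bx,\mathbf z$, write $\bx\hookrightarrow\mathbf z$ if every representation of dimension $\mathbf z$
has a subrepresentation of dimension $\bx$. If this fails, the representations that have
one form a proper algebraic subset. Let
$\langle\bx,\mathbf y\rangle=\sum_vx_vy_v-\sum_{v\to v'}x_vy_{v'}$. Schofield
\cite[Theorems 3.3 and 5.4]{Schofield} proved that, for a quiver without oriented cycles,
\begin{equation}\label{eq:Sch}
\bx\hookrightarrow\bx+\mathbf y\iff\langle\bx',\mathbf y\rangle\ge0\ \text{ for all }\bx'\hookrightarrow\bx .
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:feas}]
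Take the BSs $i\le g$ and all MSs as vertices, with an arrow $i\to u$ when $i\ne j(u)$. Put
$a_u=A_u-d=e_ut-q\ge a$. Let $\mathbf b$ equal $t$ at each BS and $a_u$ at MS $u$. Let $\mathbf c$
equal $\nu$ at each BS and $d$ at each MS. The spans of the $\tilde\bT_i$ and the orthogonal
complements of the $\tilde\bU_u$ form a subrepresentation exactly when \eqref{eq:red} holds.
So $\mathcal L_g$ is feasible iff $\mathbf b\hookrightarrow\mathbf b+\mathbf c$. Since
$\langle\mathbf b,\mathbf c\rangle=t(g\nu-Gq)$, necessity follows from \eqref{eq:Sch}.

Now assume both inequalities, and suppose that $\mathcal L_g$ is infeasible. By \eqref{eq:Sch},
$\theta(\bx)=\langle\bx,\mathbf c\rangle$ has a negative minimum on $\{\bx\hookrightarrow\mathbf b\}$. This set consists of the
dimension vectors of the subrepresentations of a generic representation of dimension $\mathbf b$.
For two subrepresentations, the values of $\theta$ on their sum and their intersection add up
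to the sum of their own values. Hence the minimizing subrepresentations are closed under
intersection, and there is a coordinatewise least minimizer $\bx$. It is invariant
under permutations of the cells $1,\dots,g$, so $x_i=\tau t$ for all $i\le g$ and some
$\tau\in[0,1]$. By minimality, the subspace at MS $u$ is spanned by the incoming images. Thus
$\kappa_u\triangleq e_u\tau t-x_u\ge0$.

The inequality $\theta(\bx)=g\tau t\nu-d\sum_u\kappa_u<0$ gives
\begin{equation}\label{eq:kappa}
\sum_u\kappa_u>\tau gK\nu\ge J\tau q .
\end{equation}
Consequently,
$\sum_u\kappa_u(\kappa_u-\tau q)=\sum_u(\kappa_u-\tau q)^2+\tau q\sum_u(\kappa_u-\tau q)>0$.
Since $a_u-x_u=(1-\tau)a_u+\kappa_u-\tau q$, we obtain
\[
\sum_u\kappa_u(a_u-x_u)>(1-\tau)a\sum_u\kappa_u\ge\tau(1-\tau)gKa\nu\ge g\tau(1-\tau)t^2 .
\]
Therefore $\langle\bx,\mathbf b-\bx\rangle=g\tau(1-\tau)t^2-\sum_u\kappa_u(a_u-x_u)<0$.
By \eqref{eq:Sch}, this contradicts $\bx\hookrightarrow\mathbf b$.
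\end{IEEEproof}

For $g=G$ we have $a=M-d$, and $a\nu\ge td$ becomes $MN\ge d(N+KM)$.

\begin{cor}[Proper Networks below the Decomposition Bound]\label{cor:feas}
If $d\le MN/(N+KM)$, then the network is feasible iff $M+N\ge(GK+1)d$. In particular, properness
is necessary and sufficient whenever $(M+N)/(GK+1)\le MN/(N+KM)$.
\end{cor}

\section{Minimum Feedback Cost and Optimal Feedback Schemes}

\subsection{Main Results}

\begin{thm}[Minimum Feedback Cost]\label{thm:main}
Suppose that the network is feasible.

(a) If $N\le S$, then
\[
|D^*-D_0|\le8\,GKS^2,\qquad\text{where } D_0=G^2K\,\frac{q^2(S-N)}{N-Kd}.
\]

(b) If $N\ge S$, then $|D^*-GSq|\le6SN$.
\end{thm}

\begin{cor}[Optimal Scaling Law]\label{cor:law}
Fix $K$ and $d$. Let $N=\lfloor C_1KG\rfloor$ and $M=\lfloor C_2KG\rfloor$, with $0<C_2<d<C_1+C_2$.
As $G\to\infty$,
\[
D^*=\begin{cases}
\dfrac{(d-C_1)(d-C_2)^2}{C_1}\,G^4K^3+O(G^3),&C_1<d,\\[2mm]
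d(d-C_2)\,G^3K^2+O(G^2),&C_1\ge d.
\end{cases}
\]
\end{cor}
\begin{IEEEproof}
The network is feasible for large $G$ by Corollary~\ref{cor:feas}. Substitute
$q=(d-C_2)KG+O(1)$ and $N=C_1KG+O(1)$ into Theorem~\ref{thm:main}.
\end{IEEEproof}

\begin{remrk}[Interpretation of Corollary~\ref{cor:law}]
The limit \eqref{eq:RL} is a property of the network, and not only of the profiles.
The corollary covers every nontrivial pair $(C_1,C_2)$ of positive constants. Indeed, the network is improper if
$C_1+C_2\le d$, and no feedback is needed if $C_2\ge d$.
\end{remrk}

Let $G'$ be the number of BSs that interfere with an MS. Thus $G'=G$ if $K\ge2$, and $G'=G-1$ if $K=1$.

\begin{thm}[Exact Cost in Tightly Feasible Networks]\label{thm:tight}
Suppose that the network is feasible, $M+N=(GK+1)d$, $M>d$ and $N\ge(K+1)d$. Then
\[
D^*=GK\big[G'(MN-1)-(M^2-1)\big].
\]
\end{thm}

\begin{remrk}[Interpretation of Theorem~\ref{thm:tight}]
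Reporting the CDI of all interfering links costs $G'(MN-1)$ per MS. Exactly $M^2-1$ of this can be
saved. By Corollary~\ref{cor:feas}, all hypotheses hold whenever $M+N=(GK+1)d$, $M\ge2d$, $N\ge2Kd$.
\end{remrk}

\subsection{Achievability}

\begin{IEEEproof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Feasibility gives $1\le q\le\nu$. We also have $d\le t$ and $q,M\le S$.

(a) Use $\mathcal L_g$ with $g=\min\{G,\lceil(Gq+d)/\nu\rceil+1\}$. If $g=G$, it is
feasible by hypothesis. Otherwise $g\nu\ge Gq$ and $a\nu\ge(Gq+d)t-q\nu\ge td$, so it is feasible by
Theorem~\ref{thm:feas}. In both cases $g\le(Gq+d)/\nu+2$. It follows that
\[
gN+t\le Gq+d+2\nu+S+t\le Gq+3S,\qquad
A_u\le gt+d-q\le\frac{q\sigma}{\nu}+\frac{dt}{\nu}+4t .
\]
Using also $A_u\le S$, we obtain from \eqref{eq:cost}
\[
D^*\le JGq\Big(\frac{q\sigma}{\nu}+\frac{dt}{\nu}+4t\Big)+3JS^2\le D_0+8JS^2 .
\]

(b) Take $g=\lceil q/t\rceil+1\le G$, $n_i=S$ and $m_u=d+t(G-1-e_u)\le M$, so that $A_u=d$.
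Each adaptive BS must null $L$ rows with $L+t$ antennas, so the profile is feasible.
By \eqref{eq:cost}, $D^*\le S(gS+t)\le GSq+3S^2$.
\end{IEEEproof}

The scheme for Theorem~\ref{thm:tight} uses the row space invariance of \cite{RG} and
the scale invariance of CDI feedback at the same time.

\begin{lemma}[Normal Form Feedback]\label{lem:normal}
Suppose that an MS is to report $l$ Gaussian channel blocks, with $A$ rows and $c>A$ columns in total.
Then the report can be replaced, in Lemma~\ref{lem:quant}, by a vector of length $A(c-A)-(l-1)$.
\end{lemma}
\begin{IEEEproof}
The set of precoders that achieve IA is unchanged if the concatenated matrix is multiplied on the
left by an invertible matrix, or if a block is multiplied by a nonzero scalar. Bring the matrix to the form
$[\bI\ \mathbf Z]$. Scale block $i$ by $\lambda_i$ and restore the identity. This multiplies the entry of
$\mathbf Z$ in the row of pivot column $x$ and in column $y$ by $\lambda_{i(y)}/\lambda_{i(x)}$,
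where $i(\cdot)$ is the block containing a column. The graph on the blocks with edges $\{i(x),i(y)\}$ is
connected. So the $l-1$ entries on a spanning tree can be set to 1, and the MS reports the other entries.
They form a dominant rational function of the channel, and hence have a density. The BSs
choose their precoders semialgebraically, treating the normal form as the channel.
\end{IEEEproof}

Apply Lemma~\ref{lem:normal} with $l=G'$, $A=M$ and $c=G'N\ge L+d>M$. For $K=1$ the direct link is
not reported, and its rank condition holds almost surely by independence. This gives
$D^*\le J(G'MN-M^2-G'+1)$, which is the upper bound in Theorem~\ref{thm:tight}.

\section{Relationship Between Feedback Bits and Feedback Dimension: The Converse}

\subsection{From Feedback Bits to Local IA Solutions}

A general quantizer has no dimension and no derivative. We first show that it nevertheless
leaves behind an analytic object in the limit $P\to\infty$.

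\begin{definitn}[Local IA Solution]\label{def:local}
A local IA solution consists of a product $\Omega=\prod_u\Omega_u$ of open balls in $\mathbb M$, and
the following subspaces, which depend holomorphically on $\bH\in\Omega$:
\begin{itemize}
\item signal spaces $\sT_i\subseteq\C^N$ of dimension $t$;
\item interference spaces $\sT_{u,i}\subseteq\sT_i$, equal to $\sT_i$ if $i\ne j(u)$ and of dimension $t-d$ if $i=j(u)$;
\item decorrelator spaces $\sR_u$ of dimension $d$, consisting of row vectors of length $M$;
\item spaces $\sW_u\subseteq\bigoplus_i\sT_{u,i}\subseteq\C^{GN}$ of dimension $S-M$.
\end{itemize}
They are required to satisfy
\begin{equation}\label{eq:local}
\sR_u\bH_{u,i}\sT_{u,i}=0,\qquad \bH_u\sW_u=0\qquad\text{for all }u,i.
\end{equation}
The \emph{dimension of MS $u$} is
\[
D_u=\max_{\bH_u\in\Omega_u}\ \dim\sum_{\bH_{-u}}\sR_u(\bH)\otimes\sW_u(\bH).
\]
\end{definitn}

The space $\sW_u$ consists of linear dependencies among the interfering streams at MS $u$. We identify
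$\mathbf r\otimes\bw$ with the functional $\bX\mapsto\mathbf r\bX\bw$ on $\mathbb M$. To first order, alignment
survives a change $\bX$ of $\bH_u$ only if these functionals vanish on $\bX$. The MS does not know
$\bH_{-u}$, so it has to describe its channel along their whole span. The next theorem, proved in
Appendix~\ref{app:red}, makes this precise.

\begin{thm}[From Bits to Dimension]\label{thm:red}
Suppose that a scheme has full DoF and $\liminf B_{tot}/\log P=\beta<\infty$. Then there is a local IA solution with
$\sum_uD_u\le\beta$.
\end{thm}

\subsection{Lower Bounds on the Dimension}

Shrinking $\Omega$ to a smaller product of balls does not increase any $D_u$. We may therefore assume that
finitely many given holomorphic matrices have constant rank on $\Omega$. Let $\rho_u\le d(M-d)$ be the rank of the differential of
$\bH_{-u}\mapsto\sR_u$. It measures how strongly a decorrelator reacts to the CSI of the other MSs.
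The following lemmas hold for every local IA solution of a feasible network. They are proved in
Appendices~\ref{app:span}--\ref{app:tight}.

\begin{lemma}[Product Bound]\label{lem:span}
If $q\ge2t$, then all but at most $4N/q$ MSs satisfy
$D_u\ge(d+\rho_u/d)(Gq-S-N)$.
\end{lemma}

\begin{lemma}[Decorrelators Must Adapt]\label{lem:adapt}
If $N\le S$, then $\sum_u\rho_u\ge S(q\sigma-dL)/\nu-tS$.
\end{lemma}

\begin{lemma}[Tightly Feasible Networks]\label{lem:tight}
Under the hypotheses of Theorem~\ref{thm:tight}, every MS satisfies $D_u\ge G'MN-M^2-G'+1$.
\end{lemma}

Theorem~\ref{thm:red} and Lemma~\ref{lem:tight} complete the proof of Theorem~\ref{thm:tight}.

\begin{IEEEproof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
If $q<2t$, then $D_0\le2JS^2$ in (a) and $GSq\le2S^2$ in (b), so there is nothing to prove.
Let $q\ge2t$. By Theorem~\ref{thm:red}, it suffices to bound $\sum_uD_u$. We use the inequality
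$(x-e)^+(y-f)^+\ge xy-xf-ye$, valid for nonnegative numbers.

(a) We have $d+\rho_u/d\le M$. By Lemma~\ref{lem:adapt}, the sum of $d+\rho_u/d$ over the
MSs covered by Lemma~\ref{lem:span} is at least $x-e$, where
\[
x=\frac{Jq\sigma}{\nu}\le JS,\qquad e=\frac{JdL}{\nu}+Jt+\frac{4MN}{q}.
\]
Since $q\le\nu$, we have $Gqe\le JGdL+JSq+4GMN\le6JS^2$. Hence
\[
\sum_uD_u\ge(x-e)^+(Gq-2S)^+\ge D_0-2Sx-Gqe\ge D_0-8JS^2 .
\]

(b) By Lemma~\ref{lem:span},
\[
\sum_uD_u\ge d\,(J-4N/q)^+(Gq-S-N)^+\ge GSq-S(S+N)-4dGN\ge GSq-6SN .
\]
This completes the proof of Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{Numerical Results}

The table below evaluates Theorem~\ref{thm:tight} on four tightly feasible networks. The baselines
report the CDI \cite{TB,KV} or the row space \cite{RG} of the $G'$ interfering links. All four
networks are feasible by Corollary~\ref{cor:feas}. In the last one, $d$ divides neither $M$ nor $N$.
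\begin{center}
\begin{tabular}{c|ccc}
$(G,K,M,N,d)$&CDI&Row space&Optimum $D^*$\\\hline
$(3,1,2,2,1)$&18&12&9\\
$(3,2,3,4,1)$&198&162&150\\
$(3,2,4,3,1)$&198&120&108\\
$(4,1,7,8,3)$&660&476&468
\end{tabular}
\end{center}

Lemma~\ref{lem:normal} also helps in networks that are not tightly feasible. For $(3,2,4,4,1)$, the feasible
profile used in \cite{RL} has $m_u=4$, $g=2$, $(n_1,n_2)=(4,3)$ and dimension 114. Four of its MSs have
$(A,c,l)=(2,7,2)$, and two have $(A,c,l)=(4,9,3)$. Hence $D^*\le4\cdot9+2\cdot18=72$.

\section{Conclusions}

In this paper, we studied the least CSI feedback with which linear IA keeps its DoF, with no restriction on
the feedback functions. We found this cost to leading order in the number of cells for
all antenna ratios, and exactly in the tightly feasible networks of Theorem~\ref{thm:tight}. We also showed that
properness suffices for feasibility below the decomposition bound. The exact value of $D^*$ in other
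networks remains open, and the error terms of Theorem~\ref{thm:main} are small only when $G$ is large.
Our converse does not cover interactive feedback, symbol extensions or nonlinear transmission.

\appendices

\section{Proof of Theorem~\ref{thm:red}}\label{app:red}

Pass to a sequence $P\to\infty$ along which the entropy of each $F_u$, divided by $\log P$, tends to
a limit $\beta_u$, with $\sum_u\beta_u=\beta$.

\emph{Step 1 (Approximate Alignment).} The variables $d\log(1+P\|\bH_u\|^2)-r_u$ are nonnegative. By
full DoF, their means are $o(\log P)$. Hence $r_u/\log P\to d$ in probability. We also have
\begin{align*}
r_u&\le d\log(1+PJ\|\bH_u\|^2)-\log\det(\bI+\mathbf\Phi_u),\\
r_u&\le(d-1)\log(1+P\|\bH_u\|^2)+\log\big(1+Ps_{\min}(\bX_{uu})^2\big).
\end{align*}
So, with probability tending to 1, $\|\bX_{uv}\|\le P^{-1/2+o(1)}$ for $v\ne u$ and
$s_{\min}(\bX_{uu})\ge P^{-o(1)}$. On this event, the $t\times t$ matrix $[\bX_{uv}]$ of each cell has least singular
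value at least $P^{-o(1)}$. The same then holds for the $N\times t$ matrix of all precoders of each BS, and for its column submatrices.

Let $\sT_i$ be the span of the precoders of BS $i$. Let $\sT_{u,i}$ be the span of those not intended for MS
$u$. If the precoders are linearly dependent, take any nested spaces of the dimensions in Definition~\ref{def:local}.
Let $\bT_{(u)}\in\mathbb U(GN,S-d)$ be an orthonormal basis of $\bigoplus_i\sT_{u,i}$. All of these are
functions of the messages. There is a deterministic $\epsilon=P^{-1/2+o(1)}$ such that, with probability tending to 1,
\begin{equation}\label{eq:app1}
\|\bU_u^\dagger\bH_u\bT_{(u)}\|\le\epsilon\qquad\text{for all }u.
\end{equation}
The matrix $(\bI-\bU_u\bU_u^\dagger)\bH_u\bT_{(u)}$ has rank at most $M-d$. Choose measurably
$\mathbf C_u\in\mathbb U(S-d,S-M)$ with columns in its kernel, and put $\bW_u=\bT_{(u)}\mathbf C_u$. Then \eqref{eq:app1} implies
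\begin{equation}\label{eq:app2}
\|\bH_u\bW_u\|\le\epsilon .
\end{equation}

Let $k_u=\lfloor\beta_u\rfloor+1$, and fix $\gamma_u\in(\beta_u,k_u)$. At most $P^{\gamma_u}$ messages of MS $u$ have
probability at least $P^{-\gamma_u}$. By Markov's inequality, their total probability is at least
$1-\beta_u/\gamma_u-o(1)$. From now on, we condition on every MS sending such a message. The $\bH_u$ remain independent, their densities are at most a
constant times the Gaussian density, and \eqref{eq:app1} still holds with probability tending to 1.

\emph{Step 2 (Packing).} Let $\Pi_u$ be the orthogonal projector
$\bX\mapsto\bU_u\bU_u^\dagger\bX\bW_u\bW_u^\dagger$ on $\mathbb M$, and let $\Sigma_u=\mathbb E[\Pi_u\mid\bH_u]$. We claim that
the $k_u$-th largest eigenvalue of $\Sigma_u$ tends to 0 in probability. (If $k_u>\dim\mathbb M$, this step is not needed.)

Fix $u$ and drop the index $u$ from $k$, $\Pi$, $\Sigma$, $\bU$ and $\bW$. Draw $n$ independent copies of $\bH_{-u}$. Let $\bU^{(l)},\bW^{(l)},\Pi^{(l)}$
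be the values obtained from $\bH_u$ and copy $l$, and put $\hat\Sigma=\frac1n\sum_l\Pi^{(l)}$. Then
$\mathbb E\|\hat\Sigma-\Sigma\|^2\le d(S-M)/n$. It therefore suffices to prove the claim for $\hat\Sigma$, for each fixed $n$.

Fix $\eta>0$ and condition on the copies. Consider the set of $\bH_u$ for which \eqref{eq:app1} holds with all $n$
copies and the $k$-th eigenvalue of $\hat\Sigma$ is at least $\eta^2$. The tuple $(\bU^{(l)},\bW^{(l)})_{l\le n}$
lies in a compact set. Fix a finite partition of that set into cells of diameter at most $\eta/4$, independent of $P$.
Classify the $\bH_u$ by their message and by the cell of their tuple. There are $O(P^{\gamma_u})$ classes.

Take two members $\bH_u,\bH_u'$ of one class, and put $\mathbf\Delta=\bH_u-\bH_u'$. They send the same message, so for each
$l$ they produce the same $\bT_{(u)}$. Using \eqref{eq:app1} for $\bH_u$ and \eqref{eq:app2} for $\bH'_u$, we get
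\[
\|\bU^{(l)\dagger}\mathbf\Delta\,\bW'^{(l)}\|\le\|\bU^{(l)\dagger}\bH_u\bW'^{(l)}\|+\|\bH_u'\bW'^{(l)}\|\le2\epsilon .
\]
Let the subscript 0 refer to a fixed member of the class. Then
$\|\bU_0^{(l)\dagger}\mathbf\Delta\bW_0^{(l)}\|\le2\epsilon+\frac\eta2\|\mathbf\Delta\|$ for all $l$. Let $\mathsf E$ be spanned by $k$ leading
eigenvectors of $\hat\Sigma_0$. If $\mathbf\Delta\in\mathsf E$, then
\[
\eta\|\mathbf\Delta\|\le\Big(\frac1n\sum_l\|\bU_0^{(l)\dagger}\mathbf\Delta\bW_0^{(l)}\|^2\Big)^{1/2}\le2\epsilon+\frac\eta2\|\mathbf\Delta\| .
\]
So every translate of $\mathsf E$ meets the class in a set of diameter at most $4\epsilon/\eta$. By Fubini's theorem, the
class has probability $O(\epsilon^{2k})$, uniformly in the copies. All classes together have probability
at most $P^{\gamma_u-k+o(1)}\to0$. This proves the claim.

\emph{Step 3 (Limit).} By tightness, along a subsequence the variables
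$\bH_u,\sT_i,\sT_{u,i},\bU_u,\bW_u,\Sigma_u$ converge jointly in law. We keep the same names for the limit.
Let $\sR_u$ be the row space of $\bU_u^\dagger$, and let $\sW_u$ be the column space of $\bW_u$. In the limit, the
inclusions of Definition~\ref{def:local} and the equations \eqref{eq:local} hold almost surely. The pairs $(\bH_u,\Sigma_u)$ are independent, each $\bH_u$ has a
density, and $\rank\Sigma_u\le\beta_u$.

The identity $\mathbb E[(\Pi_u-\Sigma_u)\varphi(\bH_u,\Sigma_u)]=0$, for bounded continuous $\varphi$, passes to the limit.
Hence $\mathbb E[\Pi_u\mid\bH_u,\Sigma_u]=\Sigma_u$. Since $\Pi_u$ is positive semidefinite, it vanishes almost surely
on $\sK_u=\ker\Sigma_u$. That is,
\begin{equation}\label{eq:K}
\sR_u\bX\sW_u=0\quad\text{for all }\bX\in\sK_u,\qquad\operatorname{codim}\sK_u\le\beta_u .
\end{equation}

\emph{Step 4 (Holomorphic Selection).} The independent variables $y_u=(\bH_u,\sK_u)$ take values in
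complex algebraic varieties. Among the Zariski closed sets that $y_u$ hits with positive probability,
choose a minimal one, $Y_u$. It is irreducible, and its proper closed subsets have probability 0.
By Fubini's theorem and induction on the number of factors, $Y=\prod_uY_u$ has the same properties. Since $\bH_u$ has a density, the projection
$Y_u\to\mathbb M$ is dominant.

Let $Z$ be the variety of points $y\in Y$ together with subspaces that satisfy the inclusions of Definition~\ref{def:local},
\eqref{eq:local} and \eqref{eq:K}. Grassmannians are projective, so the image of $Z$ in $Y$ is closed. The image has
positive probability, and hence equals $Y$. By generic smoothness, $Z\to Y$ has a holomorphic section over a
product of nonempty Euclidean open subsets of the smooth loci of the $Y_u$. Likewise, each of these open sets contains the image of a holomorphic section of
$Y_u\to\mathbb M$ over some ball $\Omega_u$. Composing the sections gives a local IA solution in which \eqref{eq:K} holds and $\sK_u$ depends on
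$\bH_u$ alone. Thus $D_u\le\beta_u$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:span}}\label{app:span}

The vectors of $\sW_u$ whose block $j(u)$ is zero form a space of dimension at least $S-M-(t-d)=q$. After
shrinking $\Omega$, choose a $q$-dimensional subspace $\sW_u'$ of it that varies holomorphically. Let $\pi_i$ be the
projection on block $i$. We may assume that the numbers
\[
f_u=\sum_{i\ne j(u)}(t-\dim\pi_i\sW_u'),\qquad f=\sum_uf_u,
\]
and the ranks of the maps $\bH_{-u}\mapsto\sT=(\sT_1,\dots,\sT_G)$ are constant on $\Omega$. Fix $u$ and $\bH_u$.

\emph{Step 1 (The Signal Spaces Must Vary).} Suppose that $\sT$ is given, and let $v\ne u$. The spaces $\pi_i\sW'_v\subseteq\sT_i$
depend on at most $tf_v$ parameters. Given them, $\sW_v'$ depends on at most $q(L-f_v-q)$ parameters. The
equation $\bH_v\sW_v'=0$ imposes $qM$ linear conditions. So $\bH_v$ lies in an algebraic set of codimension at least
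\[
qM-q(L-f_v-q)-tf_v=dq+(q-t)f_v .
\]
Each fiber of $\bH_{-u}\mapsto\sT$ lies in a product of such sets. The rank of this map is therefore at least
$(J-1)dq+(q-t)(f-f_u)$. Let $\mathcal F$ be any fiber of $\bH_{-u}\mapsto\sR_u$. It is a submanifold of
codimension $\rho_u\le d(M-d)$. Since $q+M-d=L$, the restriction of $\sT$ to $\mathcal F$ has rank at least
\begin{equation}\label{eq:rankT}
Sq-dL+(q-t)(f-f_u).
\end{equation}

\emph{Step 2 (The Dependencies Span a Large Space).} Let $\mathsf B$ be the span of all $\sW'_u$ over $\mathcal F$, and let $b=\dim\mathsf B$.
At each point of $\mathcal F$, any $t$ generic vectors of $\sW'_u$ project onto a spanning set of every $\pi_i\sW'_u$. So the tuple
$(\pi_i\sW_u')_i$ is determined by $t$ vectors of $\mathsf B$. Completing it to $\sT$ takes $f_u\nu$ parameters for the
blocks $i\ne j(u)$, and $t\nu$ parameters for block $j(u)$. Hence \eqref{eq:rankT} is at most $tb+(f_u+t)\nu$, i.e.,
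\[
tb\ge Sq-dL-t\nu+\big[(q-t)f-(q-t+\nu)f_u\big].
\]
As $\sum_uf_u=f$, the bracket is negative for at most $(q-t+\nu)/(q-t)\le4N/q$ MSs. Every other MS has
$b\ge Gq-L/K-\nu\ge Gq-S-N$, for every fiber $\mathcal F$.

\emph{Step 3 (Product).} Suppose that the spaces $\sR_u$ span $h$ dimensions as $\bH_{-u}$ varies. They then lie in a
Grassmannian of dimension $d(h-d)$, so $h\ge d+\rho_u/d$. Choose linearly independent vectors
$\mathbf r_1,\dots,\mathbf r_h$, each belonging to some value of $\sR_u$. Let $\mathsf B_l$ be the space of Step 2 for the fiber
over the value that contains $\mathbf r_l$. The span that defines $D_u$ contains the direct sum
$\bigoplus_l\mathbf r_l\otimes\mathsf B_l$. The lemma follows. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:adapt}}\label{app:adapt}

Choose local holomorphic bases $\bT_i$ of $\sT_i$ and $\bR_u$ of $\sR_u$. For $i\ne j(u)$, the matrix
$\bR_u\bH_{u,i}$ vanishes on $\sT_i$. It induces a $d\times\nu$ matrix $\bE_{u,i}$ on $\C^N/\sT_i$. Stack these matrices over
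all MSs outside cell $i$ to get an $L\times\nu$ matrix $\bE_i$.

\emph{Step 1 (Degenerate $\bE_i$ Are Rare).} Let $\mathcal E(k,w)$ be the set of $L\times\nu$ matrices $\bE_i$ for which some
$k$-dimensional subspace $\mathsf Q$ has $\sum_u\rank(\bE_{u,i}|_{\mathsf Q})=k+w$. For fixed $\mathsf Q$, the ranks $d-\delta_u$ define a
set of codimension $\sum_u\delta_u(k-d+\delta_u)\ge(k-d)\delta$, where $\delta=\sum_u\delta_u=L-k-w\le L$. The space $\mathsf Q$ has
$k(\nu-k)$ parameters, and $L-\nu=\sigma$. Hence
\[
\operatorname{codim}\mathcal E(k,w)\ge\xi(k,w)\triangleq\big(k(\sigma-w)-dL\big)^+ .
\]
The tuples $(\bH,\sT,\sR)$ that satisfy the inter-cell equations in \eqref{eq:local} form a vector bundle over
a product of Grassmannians. Its dimension exceeds that of the space of channels by
$Gt\nu+Jd(M-d)-JdL=S(\nu-q)$. Each fiber maps linearly onto the space of all tuples $(\bE_1,\dots,\bE_G)$.
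So a prescription $\bE_i\in\mathcal E(k_i,w_i)$, $i=1,\dots,G$, with $\sum_i\xi(k_i,w_i)>S(\nu-q)$ can be met only when $\bH$ lies in a null set.
There are finitely many prescriptions. Fix $\bH\in\Omega$ outside all these null sets.

\emph{Step 2 (Linearization).} Let $\mathbf Y_u=[\bH_{u,i}\bT_i]_{i\ne j(u)}\in\C^{M\times L}$. Since $\bR_u\mathbf Y_u=\mathbf 0$,
its rank is at most $M-d$. So $\mathsf N_u=\{\mathbf A\mathbf Y_u:\mathbf A\in\C^{d\times M}\}$ has codimension at least $dq$ in
$\C^{d\times L}$. Let a dot denote the derivative in a direction $\dot\bH$. Differentiating $\bR_u\mathbf Y_u=\mathbf 0$ gives
\begin{equation}\label{eq:lin}
\psi_u(\dot\bH)\triangleq[\bR_u\bH_{u,i}\dot\bT_i]_{i\ne j(u)}
=-\dot\bR_u\mathbf Y_u-[\bR_u\dot\bH_{u,i}\bT_i]_{i\ne j(u)} .
\end{equation}
The last term takes every value in $\C^{d\times L}$ as $\dot\bH_u$ varies. Choose a $dq$-dimensional space $\sX_u$ of
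variations of $\bH_u$ on which this term is injective modulo $\mathsf N_u$. Then $\sX=\bigoplus_u\sX_u$ has dimension $Sq$.
By \eqref{eq:lin}, the map $(\psi_u)_u$ is injective on $\sX$.

On $\bigoplus_{v\ne u}\sX_v$ we have $\psi_u=-\dot\bR_u\mathbf Y_u$. This depends only on the derivative of the subspace $\sR_u$, because
$\bR_u\mathbf Y_u=\mathbf 0$. Therefore
\begin{equation}\label{eq:psi}
\dim\psi_u(\sX)\le dq+\rho_u .
\end{equation}

\emph{Step 3 (Elimination by Columns).} Number the columns of $[\bT_1\cdots\bT_G]$ by $c=1,\dots,S$. If column $c$
belongs to BS $i$, let $z_c(\dot\bH)\in\C^L$ be the image under $\bE_i$ of the derivative of that column. The
$z_c$ are a rearrangement of the entries of the $\psi_u$. Let $\sX^{c}$ be the subspace of $\sX$ on which
$z_1,\dots,z_{c-1}$ vanish. Put $\sY_c=z_c(\sX^c)$ and $k_c=\dim\sY_c$. Then $k_c\le\nu$, and $\sum_ck_c=Sq$ by injectivity.

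Let $\sY_c|_u$ be the projection of $\sY_c$ on the $d$ rows of MS $u$; it is zero if $j(u)=i$. Put
$w_c=\sum_u\dim\sY_c|_u-k_c\ge0$. The quotient $\psi_u(\sX^c)/\psi_u(\sX^{c+1})$ maps onto $\sY_c|_u$. Hence
$\dim\psi_u(\sX)\ge\sum_c\dim\sY_c|_u$. Summing over $u$ and using \eqref{eq:psi} gives
\[
\sum_u\rho_u\ge\sum_cw_c .
\]
The space $\sY_c$ is the image under $\bE_i$ of a $k_c$-dimensional subspace, so $\bE_i\in\mathcal E(k_c,w_c)$. Apply Step 1
$t$ times, each time to one column of every BS. This gives $\sum_c\xi(k_c,w_c)\le tS(\nu-q)\le tS\nu$. Finally, the definition of $\xi$ gives
\[
k_c\sigma\le k_cw_c+dL+\xi(k_c,w_c)\le\nu w_c+dL+\xi(k_c,w_c).
\]
Summing over $c$ yields $Sq\sigma\le\nu\sum_u\rho_u+SdL+tS\nu$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:tight}}\label{app:tight}

\emph{Step 1 (An Open Set of Alignments Occurs).} Let $\mathcal I$ be the variety of all tuples
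$(\bH,\sT_i,\sT_{u,i},\sR_u)$ that satisfy the inclusions of Definition~\ref{def:local} and the first equation in \eqref{eq:local}. It is a vector bundle over a
tower of Grassmannians. Its dimension exceeds that of the space of channels by
\[
Gt\nu+Jd(t-d)+Jd(M-d)-Jd(S-d)=S(\nu-q)=0 .
\]
The local solution is thus an injective holomorphic map $\Omega\to\mathcal I$ between manifolds of equal dimension, so its
image is open. Fix $u$. Let $\mathcal I_u$ be the irreducible variety of tuples $(\bH_u,\sR_u,(\sT_{u,i})_i)$ that satisfy the same equation.
The projection $\mathcal I\to\mathcal I_u$ is a fiber bundle. So the local solution attains every point of some
nonempty open set $\mathcal O\subseteq\mathcal I_u$.

We now drop the index $u$. If $K=1$, we also drop the direct block, on which $\sW$ vanishes. Thus
$\bH=[\bH_1\cdots\bH_{G'}]$, and $\sT_i$ stands for $\sT_{u,i}$. Let $\bH^{[i]}$ be $\bH$ with all blocks except block $i$ set to zero.

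\emph{Step 2 (Choice of a Point).} Call a space $\sR$, with basis $\bR$, \emph{good} for $\bH$ if the rows of
$\bH,\bR\bH^{[1]},\dots,\bR\bH^{[G'-1]}$ are linearly independent. Equivalently, every $\bR\bH_i$ has rank $d$, and $\bH$ maps
$\bigoplus_i\ker\bR\bH_i$ onto $\ker\bR$. For fixed $\sR$, this fails on a set of $\bH$ of codimension at least
\[
\min\{N-d+1,\ G'(N-d)-(M-d)+1\}\ge2,
\]
because $N-d\ge t$ and $G'(N-d)\ge L>M-d$. Hence, for generic $\bH$, the bad $\sR$ form an algebraic subset of codimension at
least 2 in the Grassmannian.

Since $N-d\ge t$, every pair $(\bH,\sR)$ occurs in $\mathcal I_u$. Each of the following therefore holds on a dense open
subset of $\mathcal I_u$: $\bH$ is generic in the above sense; $\sR$ is good; the restriction of $\bH$ to $\bigoplus_i\sT_i$ has rank
$M-d$; and the kernel of this restriction contains a vector $\bw$ with all $G'$ blocks nonzero. Choose such a point in $\mathcal O$, and keep the channel of MS $u$ fixed from now on.

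\emph{Step 3 (The Annihilator).} Let $\sK\subseteq\C^{M\times G'N}$ be the common kernel of all functionals in the spaces $\sR\otimes\sW$ that the local solution attains with this channel. Then
$\operatorname{codim}\sK\le D_u$. Fix $\bX\in\sK$, and define
\[
\mathsf Z(\sR')=\{\bw':\bH\bw'=\mathbf 0,\ \bR'\bH_i\bw'_i=\mathbf 0\text{ for all }i\}.
\]
These spaces form a vector bundle over the connected set of good $\sR'$. Let $(\sR',\bw')$ be a point of this bundle close to
$(\sR,\bw)$. As $\bw_i\ne\mathbf 0$, we can move each $\sT_i$ slightly so that it lies in $\ker\bR'\bH_i$ and contains $\bw_i'$. The
new point lies in $\mathcal O$, and the restriction of $\bH$ still has rank $M-d$. Its kernel has dimension $S-M$, so it equals $\sW$ at that point. It contains $\bw'$, and hence
$\bR'\bX\bw'=\mathbf 0$. By analytic continuation, this holds on the whole bundle.

Consequently, for every good $\sR'$ there are unique matrices $\mathbf A(\bR')$ and $\mathbf\Lambda_i(\bR')$ with
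\[
\bR'\bX=\mathbf A(\bR')\bH+\sum_{i<G'}\mathbf\Lambda_i(\bR')\bR'\bH^{[i]} .
\]
Each $\mathbf\Lambda_i$ is a holomorphic endomorphism of the tautological bundle over the good set. By Hartogs' theorem, it
extends to the whole Grassmannian. The global sections of the dual bundle are the linear forms on $\C^M$, so such an
endomorphism is induced by a linear map that preserves every $d$-dimensional subspace. Since $d<M$, it is a
scalar $\lambda_i$.

Thus $\bX-\sum_{i<G'}\lambda_i\bH^{[i]}$ maps $\ker\bH$ into $\ker\bR'$ for every good $\sR'$, and therefore to zero. So it equals $\mathbf A\bH$ for
some $M\times M$ matrix $\mathbf A$. We conclude that $\dim\sK\le M^2+G'-1$. \hfill\IEEEQED

\end{document}
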